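\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,fullpage,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}
\DeclareMathOperator{\ex}{ex}
\newcommand{\ham}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Sharp bounds for acyclic colourings of graphs with obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring is \emph{acyclic} when no cycle uses only two colours. Let $a(d,F)$ be the largest acyclic chromatic number of an $F$-free graph of maximum degree at most $d$. Chuet, Cohen and Pirot proved that $a(d,K_{3,t})=O(t^{1/4}d^{5/4})$, and that $a(d,T)=O(d^{2/3})$ for every tree $T$. We find the correct orders of magnitude: $a(d,K_{3,t})=\Theta(t^{1/4}d^{5/4}/\sqrt{\log d})$ for every fixed $t\ge3$, and $a(d,T)=\Theta(\sqrt d)$ whenever it is unbounded. For every rational $\alpha\in(1,4/3)$, we obtain a graph $F$ with $a(d,F)=\Theta(d^\alpha/\sqrt{\log d})$. We also determine, within a factor $O(\log\Delta)$ and for all $2\le t\le\Delta$, the largest acyclic chromatic number of a $t$-degenerate graph of maximum degree $\Delta$. This answers two questions of Chuet, Cohen and Pirot, and a third up to that factor.
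\end{abstract}

\maketitle

\section{Introduction}

A proper vertex-colouring of a graph $G$ is \emph{acyclic} if any two colour classes induce a forest. The \emph{acyclic chromatic number} $\chi_a(G)$ is the least number of colours in such a colouring. Alon, McDiarmid and Reed~\cite{AMR} proved that $O(\Delta^{4/3})$ colours suffice for graphs of maximum degree $\Delta$, and that $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ may be needed. See~\cite{GMP,KL} for later work on the constant.

Chuet, Cohen and Pirot~\cite{CCP} studied the effect of a forbidden subgraph $F$ through the function
\[a(d,F)=\max\{\chi_a(G): F\not\subseteq G,\ \Delta(G)\le d\}.\]
Their general upper bound is
\begin{equation}\label{eq:old}
a(d,\ham H)=O\bigl(\sqrt{d\cdot\ex(d,H)}\bigr).
\end{equation}
Here $H$ is connected and bipartite, and its \emph{hammock} $\ham H$ is obtained by adding, for each part of $H$, an \emph{anchor} vertex joined to that part. Their superlinear lower bounds come from binomial random graphs, and miss \eqref{eq:old} by a power of $d$ in their examples. For $K_{3,3}$ they leave the whole range between $d/2$ and $O(d^{5/4})$ open.

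For a tree $T$, Choi, Kim and Park~\cite{CKP} showed that $a(d,T)$ is bounded exactly when $T$ is \emph{subdivided}, meaning that its vertices of degree at least $3$ are at pairwise even distances. For the other trees, \cite{CCP} gives the bounds $\Omega(d^{1/2})$ and $O(d^{2/3})$, and suggests that the second may be nearly tight.

We obtain the following, where $t$ is fixed and $d\to\infty$ in (i) and (ii).
\begin{enumerate}[label=(\roman*)]
\item For every $t\ge3$, we have $a(d,K_{3,t})=\Theta(t^{1/4}d^{5/4}/\sqrt{\log d})$, with absolute constants. This answers~\cite[Question~3]{CCP}.
\item For every $t\ge7$, we have $a(d,K_{4,t})=\Omega((d/\log d)^{4/3})$.
\item For every rational $\alpha\in(1,4/3)$, some graph $F$ has $a(d,F)=\Theta(d^\alpha/\sqrt{\log d})$. The exponents $1$ and $4/3$ are attained by $C_4$ and $K_3$~\cite{CCP}, so this answers~\cite[Question~5]{CCP}.
\item For every non-subdivided tree $T$, we have $a(d,T)=\Theta(\sqrt d)$.
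\item For all $2\le t\le\Delta$, the maximum of $\chi_a$ over $t$-degenerate graphs of maximum degree at most $\Delta$ is $\Omega(\Phi)$ and $O(\Phi\log\Delta)$, where
\[\Phi=\Phi(t,\Delta)=\sqrt{t\Delta}+t\,(\Delta/\log\Delta)^{1/3}.\]
This answers~\cite[Question~1]{CCP} up to a logarithmic factor.
\end{enumerate}

The lower bounds in (i)--(iii) start from a graph $G_0$ that is nearly extremal for the Tur\'an problem. We do not estimate $\chi_a(G_0)$. We show only that a \emph{random} colouring of $G_0$ is very unlikely to be acyclic. Gluing copies of $G_0$ at random then defeats every colouring.

\subsection{Notations and terminology}
Logarithms are natural unless a base is shown, and $[k]=\{1,\dots,k\}$. We write $N(x,y)=N(x)\cap N(y)$ and $\deg(x,y)=|N(x,y)|$, allowing $x=y$. The largest number of edges in an $F$-free graph on $n$ vertices is $\ex(n,F)$.

Given a probability distribution $\mu$ on $[k]$, a \emph{$\mu$-random colouring} gives the vertices independent colours of law $\mu$. We let $P_k(G)$ be the supremum, over all such $\mu$, of the probability that a $\mu$-random colouring of $G$ is acyclic.

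\subsection{Organisation of the document}
Table~\ref{tab} compares our bounds with those of~\cite{CCP}. Section~\ref{sec:frame} presents one tool for upper bounds and one for lower bounds. In Section~\ref{sec:upper} we gain a factor $\sqrt{\log d}$ over \eqref{eq:old}. In Section~\ref{sec:lower} we prove matching lower bounds and deduce (i)--(iii). Section~\ref{sec:trees} proves (iv) and (v), and can be read independently. Section~\ref{sec:open} lists what remains open.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccl}
\toprule
$F$ & Lower bound~\cite{CCP} & Upper bound~\cite{CCP} & This paper & Reference\\
\midrule
$K_{3,3}$ & $d$ & $d^{5/4}$ & $\Theta(d^{5/4}/\sqrt{\log d})$ & Cor.~\ref{cor:k3t}\\
$K_{3,t}$ & $d^{5/4-\eps_t}$ & $t^{1/4}d^{5/4}$ & $\Theta(t^{1/4}d^{5/4}/\sqrt{\log d})$ & Cor.~\ref{cor:k3t}\\
$K_{4,t}$, $t\ge7$ & $d^{4/3-\eps_t}$ & $d^{4/3}$ & $\Omega((d/\log d)^{4/3})$ & Cor.~\ref{cor:k4t}\\
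$\ham{K_{s,t}^{1/k}}$, $t$ large & $d^{\alpha-\eps_t}$ & $d^\alpha$ & $\Theta(d^\alpha/\sqrt{\log d})$ & Prop.~\ref{prop:powers}\\
non-subdivided tree & $d^{1/2}$ & $d^{2/3}$ & $\Theta(d^{1/2})$ & Cor.~\ref{cor:trees}\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds on $a(d,F)$, up to constants. Here $\eps_t>0$ tends to $0$ as $t\to\infty$, the graph $K_{s,t}^{1/k}$ is $K_{s,t}$ with its edges replaced by paths of length $k$, and $\alpha=1+\frac{s-1}{2sk}$ with $s,k\ge2$.}
\label{tab}
\end{table}

\section{The general framework}\label{sec:frame}

We view a partial colouring as a set of pairs (vertex, colour). For a family of partial colourings, let $\Delta_{j,i}$ be the largest number of members of size $j$ that contain $i$ given pairs.

\begin{thm}[Delcourt, Postle~\cite{DP}]\label{thm:dp}
For every integer $g\ge2$ and every $\beta\in(0,1)$, there is $\alpha>0$ such that the following holds for all large integers $k$. Consider a family of partial $2k$-colourings of a finite set $V$, of sizes between $2$ and $g$, such that
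\[\Delta_{2,1}\le k^{1-\beta},\qquad \Delta_{j,1}\le\alpha k^{j-1}\log k\quad(3\le j\le g),\qquad \Delta_{j,i}\le k^{j-i-\beta}\quad(2\le i<j\le g).\]
Then some $2k$-colouring of $V$ contains no member of the family.
\end{thm}

This is~\cite[Theorem~1.16]{DP} with $D=k$, applied to disjoint stars with $2k$ edges centred at the elements of $V$. In their terminology, the maximum $2$-codegree is then at most $1$, and the maximum common $2$-degree is at most $\Delta_{2,1}$.

Our second tool places copies of a graph on the edges of a hypergraph of large girth. This idea is classical; see Ne\v set\v ril and R\"odl~\cite{NR}. We use the configuration model~\cite{Bol} to control the degrees.

\begin{thm}\label{thm:glue}
Let $F$ be $2$-connected, and let $G_0$ be an $F$-free graph with $h$ vertices and maximum degree at most $D$. If $k,r$ are positive integers with $P_k(G_0)<\frac14k^{-2h/r}$, then $a(rD,F)>k$.
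\end{thm}

\begin{proof}
Let $M\to\infty$ through multiples of $h$, and put $m=rM/h$. Take a uniformly random bijection $[m]\times V(G_0)\to[M]\times[r]$, and let $f_i(v)$ be the first coordinate of the image of $(i,v)$.

Fix $\phi\colon[M]\to[k]$, and let $\mu$ be its empirical distribution. The $rM$ colours $\phi(f_i(v))$ are distributed as independent samples from $\mu$, conditioned to have empirical distribution $\mu$. There are at most $(rM+1)^k$ empirical distributions, and $\mu$ is a most likely one. Hence the probability that at least $m/2$ of the colourings $\phi\circ f_i$ of $G_0$ are acyclic is at most $(rM+1)^k2^mP_k(G_0)^{m/2}$. The sum of this bound over all $\phi$ is
\[(rM+1)^k\bigl(4k^{2h/r}P_k(G_0)\bigr)^{m/2}=o(1).\]

Let $I$ be the bipartite multigraph between $[m]$ and $[M]$ with an edge from $i$ to $f_i(v)$ for each $(i,v)$. For fixed $j\ge1$, its expected number of cycles of length $2j$ is at most $(mh^2)^j(Mr^2)^j/(rM-2j)^{2j}=O(1)$. So we may fix an outcome with two properties. For every $\phi$, fewer than $m/2$ of the colourings $\phi\circ f_i$ are acyclic. Also, deleting some set of fewer than $m/2$ indices $i$ destroys all cycles of $I$ of length at most $2|V(F)|$, double edges included.

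Let $G$ be the union of the graphs $f_i(G_0)$ over the remaining indices. These are edge-disjoint copies of $G_0$. We have $\Delta(G)\le rD$, and $\chi_a(G)>k$ by the first property. Every cycle of $G$ of length at most $|V(F)|$ lies in a single copy, as it would otherwise give a short cycle in what remains of $I$. Any two edges of $F$ lie on a common cycle, so $G$ is $F$-free.
\end{proof}

\section{A general upper bound}\label{sec:upper}

Throughout this section, $H$ is a connected bipartite graph with $\ex(n,H)\le c_Hn^{1+\gamma}$ for all $n$, where $c_H\ge1$ and $0<\gamma<1$. We put $\theta=(2-\gamma)/(1-\gamma)>2$. Part (a) of the next lemma is essentially in~\cite{CCP}. Part (b) shows that large codegrees are rare.

\begin{lemma}\label{lem:codeg}
Let $G$ be $\ham H$-free with maximum degree at most $d$, and let $u\in V(G)$.
\begin{enumerate}[label=(\alph*)]
\item At most $32c_Hd^{1+\gamma}$ paths of length $3$ join $u$ to any given vertex.
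\item For $\lambda\ge2$, at most $(64c_Hd/\lambda)^\theta$ vertices $y\ne u$ have $\deg(u,y)\ge\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\ne u$, let $X=N(u)\setminus\{v\}$, and let $\emptyset\ne Y\subseteq N(v)\setminus\{u\}$. Write $e(X,Y)$ for the number of adjacent pairs in $X\times Y$. A random bipartition gives disjoint sets $X'\subseteq X$ and $Y'\subseteq Y$ with $e(X',Y')\ge e(X,Y)/4$. The bipartite graph between them is $H$-free, since $H$ is connected and $u,v$ could serve as anchors. Splitting $X'$ into at most $2d/|Y|$ sets of size at most $|Y|$, we obtain
\[e(X,Y)\le4\cdot\frac{2d}{|Y|}\cdot c_H(2|Y|)^{1+\gamma}\le32c_Hd\,|Y|^\gamma.\]
This gives (a).

Let $Z$ be the set counted in (b). For $v\in N(u)$ and $Y=Z\cap N(v)$, we have $e(X,Y)\ge\lambda|Y|/2$, so $|Y|\le(64c_Hd/\lambda)^{1/(1-\gamma)}$. Summing over $v$ yields $\lambda|Z|\le d\,(64c_Hd/\lambda)^{1/(1-\gamma)}$, and (b) follows.
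\end{proof}

When $\gamma<2/3$, we fix $\kappa=\kappa(\gamma)$ such that
\begin{equation}\label{eq:kappa}
\gamma<\kappa,\qquad 2\kappa<1+\gamma/2,\qquad(1-\kappa)\theta<1+\gamma/2.
\end{equation}
Any $\kappa$ slightly below $(2+\gamma)/4$ will do, because at that value the first and third inequalities both reduce to $\gamma<2/3$.

\begin{thm}\label{thm:upper}
If $0<\gamma<2/3$, there is a constant $C$ depending only on $\gamma$ such that, for all large $d$,
\[a(d,\ham H)\le C\sqrt{c_H}\,\frac{d^{1+\gamma/2}}{\sqrt{\log d}}.\]
\end{thm}

\begin{proof}
Let $G$ be $\ham H$-free with $\Delta(G)\le d$, and put $\lambda=d^\kappa$. We will take $k=d^{1+\gamma/2-o(1)}$. By \eqref{eq:kappa}, there is $\beta=\beta(\gamma)\in(0,1/3)$ such that $d$, $\lambda^2$ and $(d/\lambda)^\theta$ are all $O(k^{1-2\beta})$. Fix an even $g\ge2/\beta$, take $\alpha$ from Theorem~\ref{thm:dp}, and set
\[k=\Bigl\lceil8\sqrt{c_Hd^{2+\gamma}/(\alpha\log d)}\Bigr\rceil.\]
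Following~\cite{AMR}, call a pair of distinct vertices \emph{special} if its codegree exceeds $\lambda$. We forbid the following partial $2k$-colourings:
\begin{itemize}
\item monochromatic edges and monochromatic special pairs;
\item properly $2$-coloured cycles of length less than $g$ that contain no special pair at distance $2$ along the cycle;
\item properly $2$-coloured paths on $g$ vertices.
\end{itemize}
A colouring that avoids them all is acyclic, so it suffices to check the hypotheses of Theorem~\ref{thm:dp}. By Lemma~\ref{lem:codeg}, $\Delta_{2,1}=O(k^{1-2\beta})$, and for $4\le j<g$,
\[\Delta_{j,1}\le2k\cdot d^{j-3}\cdot32c_Hd^{1+\gamma}\le\alpha k^{j-1}\log k.\]

Now prescribe $i<j$ coloured vertices of a forbidden path or cycle on $j$ vertices. There are $O(1)$ choices for their positions. If they use two colours, there are $O(d^{j-i})=O(k^{j-i-2\beta})$ completions. Otherwise their positions have the same parity, so $i\le j/2$, and the second colour can be chosen in at most $2k$ ways.

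For a path, the number of completions is then $O(kd^{g-i})=O(k^{g-i-1})$, because $(d/k)^{g/2}=O(k^{-2})$. This includes the case $i=1$. For a cycle with $i\ge2$, the prescribed vertices cut it into at least two arcs, each with an interior vertex. Fill each arc from one end. Its last interior vertex is a common neighbour of a non-special pair, so there are $O(k\lambda^2d^{j-i-2})=O(k^{j-i-2\beta})$ completions. Thus all hypotheses hold for large $d$.
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

\subsection{Random colourings are rarely acyclic}
To use Theorem~\ref{thm:glue} with bounded $r$, we need $P_k(G_0)\le k^{-\Omega(h)}$. We begin with an estimate of this kind for proper colourings, proved with the algorithm of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:kw}
Let $\Gamma$ be a graph on $u\ge4k$ vertices, let $R\ge2$, and let $s$ be an integer with $u/R\le s\le u/2$. Suppose that every $s$-set spans at least $\beta s^2$ edges, where $\beta\ge2k\log R/u$. Then, for every distribution $\mu$ on $[k]$, a $\mu$-random colouring of $\Gamma$ is proper with probability at most $(8s/u)^{u/2}$.
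\end{lemma}

\begin{proof}
By averaging, every set $X$ with $|X|\ge s$ spans at least $\beta|X|^2$ edges. Order the vertices. Given an independent set $I$, start with $X=V(\Gamma)$ and $T=\emptyset$. While $|X|>s$, remove from $X$ the first vertex $v$ of maximum degree in $\Gamma[X]$; if $v\in I$, also add $v$ to $T$ and remove its neighbours from $X$. Each addition to $T$ multiplies $|X|$ by at most $e^{-2\beta}$. At the end, therefore,
\[T\subseteq I\subseteq T\cup X,\qquad|X|\le s,\qquad|T|\le1+\frac{\log R}{2\beta}\le\frac u{2k}.\]
The final set $X$ is determined by $T$, since the run on $T$ is identical to the run on $I$.

Apply this to each colour class of a proper colouring, and let $W$ be the union of the sets $T$. Then $|W|\le u/2$, and the colours on $W$ determine sets $X_1,\dots,X_k$ of size at most $s$. Each $v\notin W$ has a colour $c$ with $v\in X_c$. For a fixed $W$ and given the colours on $W$, these requirements are independent, and their probabilities sum to at most $\sum_c\mu(c)|X_c|\le s$. By the AM--GM inequality, they all hold with probability at most $(2s/u)^{u/2}$. There are at most $2^u$ choices for $W$.
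\end{proof}

An \emph{$(n,D,\delta)$-graph} is a bipartite graph with at most $n$ vertices, at least $\delta nD$ edges, and all degrees in $[\delta D,D]$. Given $\lambda\ge1$, an ordered pair $(x,y)$ of vertices is \emph{heavy} if $x=y$ or $\deg(x,y)>\lambda$, and \emph{light} otherwise.

\begin{thm}\label{thm:rare}
For every $\delta\in(0,1]$ there is $C\ge2$ with the following property. Let $G_0$ be an $(n,D,\delta)$-graph. Suppose that $\lambda\ge1$, $R\ge C$ and the integer $k$ satisfy
\[\textup{(a)}\ \sum_{(x,y)\text{ heavy}}\deg(x,y)^2\le\frac{D^4}{R^4},\qquad\textup{(b)}\ R^4\lambda^2\le k\le\frac nR,\qquad\textup{(c)}\ Ck^2n\log R\le D^4.\]
Then $P_k(G_0)\le R^{-n/C}$.
\end{thm}

\begin{proof}
We take $C$, and hence $R$, large in terms of $\delta$. Note that $n\ge R^5$. The parts $A,B$ of $G_0$ have size at least $\delta n$. Put
\[\eta=\frac{\delta^2}4,\quad\eps=\frac{\eta^2}{200},\quad s_A=\Bigl\lceil\frac nR\Bigr\rceil,\quad s_B=\Bigl\lceil\frac n{R^\eps}\Bigr\rceil,\quad\beta=\frac{2k\log R}{\eta n},\quad\sigma=\Bigl(\frac{\eta D}n\Bigr)^4.\]
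By (b) and (c),
\begin{equation}\label{eq:beta}
\beta\le1/4\qquad\text{and}\qquad\beta k/n^2\le\sigma/16.
\end{equation}

Let $\phi$ be a $\mu$-random colouring. Define a graph $\Gamma$ on $B$ by joining two vertices when they have two common neighbours of the same colour. It depends only on the colours of $A$. If $\phi$ is acyclic, then $\phi$ is proper on $\Gamma$. Call an $s_B$-subset of $B$ \emph{sparse} if it spans fewer than $\eps\beta s_B^2$ edges of $\Gamma$. A \emph{packing} is a family of disjoint $s_B$-subsets of $B$ that covers at least $\delta n/2$ vertices.

\begin{claim}
For each packing, all its members are sparse with probability at most $R^{-\eta n/4}$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let the packing be $B_1,\dots,B_m$, and put $\Pi=\bigcup_iB_i\times B_i$. Then $|\Pi|=ms_B^2\ge n^2/R$. At least $2\eta nD$ edges meet $\bigcup_iB_i$. Hence the set $A_0$ of vertices with at least $\eta D$ neighbours in $\bigcup_iB_i$ has size at least $\eta n$.

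Let $q=\lceil n^2/k\rceil$. Sample $\pi_1,\dots,\pi_q$ uniformly from $\Pi$, independently of each other and of $\phi$. Define a graph $\Gamma'$ on $A_0$ by joining each light pair that lies in $N(\pi_j)$ for some light $\pi_j$. We estimate in two ways the probability that $\phi$ is proper on $\Gamma'$.

Fix an $s_A$-set $X\subseteq A_0$. For uniform $\pi\in\Pi$, the Cauchy--Schwarz inequality gives
\[\EE|N(\pi)\cap X|=\frac1{ms_B^2}\sum_{x\in X}\sum_{i=1}^m|N(x)\cap B_i|^2\ge s_A\Bigl(\frac{\eta D}{ms_B}\Bigr)^2\ge s_A\sqrt\sigma.\]
So the expected number of ordered pairs $(x,y)$ in $(N(\pi)\cap X)^2$ is at least $\sigma s_A^2$. By (a), the cases where $\pi$ or $(x,y)$ is heavy contribute at most
\[\frac{D^4}{R^4|\Pi|}\le\frac{D^4}{R^3n^2}\le\frac{\sigma s_A^2}4.\]
Any fixed set of at most $2\beta s_A^2$ light pairs $(x,y)$ contributes at most $2\beta s_A^2\lambda^2/|\Pi|\le\sigma s_A^2/4$, by (b) and \eqref{eq:beta}.

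Let $E_j$ be the event that $\pi_1,\dots,\pi_j$ create fewer than $\beta s_A^2$ edges of $\Gamma'$ in $X$. Let $\lambda^2Z_j$ be the number of new edges that $\pi_j$ creates in $X$, so that $0\le Z_j\le1$. We have shown that, on $E_{j-1}$, the conditional expectation of $Z_j$ is at least $\sigma s_A^2/(4\lambda^2)$. Since $e^{-z}\le1-z/2$ on $[0,1]$, induction gives
\[\EE\bigl[\mathbf 1_{E_j}e^{-Z_1-\dots-Z_j}\bigr]\le\exp\bigl(-j\sigma s_A^2/(8\lambda^2)\bigr).\]
By \eqref{eq:beta} we have $q\sigma\ge16\beta$. Together with (b), this gives
\[\PP(E_q)\le\exp(-\beta s_A^2/\lambda^2)\le\exp(-R^2n\log R).\]
There are at most $2^n$ sets $X$. So, except with probability at most $R^{-n}$, every $s_A$-subset of $A_0$ spans at least $\beta s_A^2$ edges of $\Gamma'$. As $\Gamma'$ is independent of $\phi$, Lemma~\ref{lem:kw} yields
\begin{equation}\label{eq:proper}
\PP(\phi\text{ is proper on }\Gamma')\le R^{-n}+\Bigl(\frac{16}{\eta R}\Bigr)^{\eta n/2}\le R^{-\eta n/3}.
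\end{equation}

Now condition on a colouring for which every $B_i$ is sparse. The probability that no $\pi_j$ is an edge of $\Gamma$ is at least
\[(1-2\eps\beta)^q\ge e^{-4\eps\beta q}\ge R^{-16\eps n/\eta}\ge R^{-\eta n/12}.\]
When this happens, $\phi$ is proper on $\Gamma'$. Comparing with \eqref{eq:proper} proves the claim.
\end{proof}

There are at most $(R^\eps+1)^n$ packings. Hence, except with probability at most $R^{-\eta n/8}$, no packing consists of sparse sets. In that case, removing a maximal family of disjoint sparse sets from $B$ leaves a set $U$ with $|U|\ge\delta n/2\ge\eta n$ and no sparse subset. We choose $U$ using only the colours of $A$. Conditionally on these colours, apply Lemma~\ref{lem:kw} to $\Gamma[U]$, with $R^\eps$, $s_B$ and $\eps\beta$ in place of $R$, $s$ and $\beta$. We conclude that
\[P_k(G_0)\le R^{-\eta n/8}+\Bigl(\frac{16}{\eta R^\eps}\Bigr)^{\eta n/2}\le R^{-n/C}.\qedhere\]
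\end{proof}

\subsection{From extremal numbers to acyclic colourings}
The next lemma is a standard regularisation.

\begin{lemma}\label{lem:reg}
Let $0<\nu<1$ and $K\ge1$. There are $\delta,\xi>0$, depending only on $\nu$ and $K$, with the following property. If $c_F>0$ and
\begin{equation}\label{eq:turan}
c_Fn^{1+\nu}\le\ex(n,F)\le Kc_Fn^{1+\nu}\quad\text{for all large }n,
\end{equation}
then for all large $n$ there is an $F$-free $(n,D,\delta)$-graph with $D=3c_Fn^\nu/\xi$.
\end{lemma}

\begin{proof}
Choose $\xi$ so that $1/\xi$ is an integer and $9K\xi^\nu\le1/2$. Take an $F$-free graph with $n$ vertices and $\lceil c_Fn^{1+\nu}\rceil$ edges, and delete the $\lceil\xi n\rceil$ vertices of largest degree. The remaining degrees are at most $D$. By splitting the other vertices into $1/\xi$ nearly equal sets, we see that at most $\xi^{-1}\ex(2\lceil\xi n\rceil,F)\le c_Fn^{1+\nu}/2$ edges are lost. Pass to a bipartite subgraph with at least half the remaining edges, and repeatedly delete vertices of degree below $c_Fn^\nu/8$. At least $c_Fn^{1+\nu}/8$ edges survive, so we may take $\delta=\xi/24$.
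\end{proof}

\begin{thm}\label{thm:lower}
Let $0<\gamma<2/3$, and let $H$ be a connected bipartite graph with $\ex(n,H)=O(n^{1+\gamma})$. Let $F\subseteq\ham H$ be $2$-connected and satisfy \eqref{eq:turan} with $\nu=1/(2-\gamma)$. Then there is $c=c(\gamma,K)>0$ such that, for all large $d$,
\[a(d,F)\ge c\,c_F^{1-\gamma/2}\,\frac{d^{1+\gamma/2}}{\sqrt{\log d}}.\]
\end{thm}

\begin{proof}
Take $G_0$ from Lemma~\ref{lem:reg}. It is $\ham H$-free, and $n=(\xi D/(3c_F))^{2-\gamma}$. Group the codegrees dyadically and apply Lemma~\ref{lem:codeg}(b). Since $\theta>2$, we get for $\lambda\ge2$
\begin{equation}\label{eq:heavy}
\sum_{(x,y)\text{ heavy}}\deg(x,y)^2\le nD^2+O(nD^\theta\lambda^{2-\theta})=O\bigl(D^{4-\gamma}+D^4(D^\gamma/\lambda)^{\theta-2}\bigr).
\end{equation}
Let $C=C(\delta)$ be given by Theorem~\ref{thm:rare}, and put
\[\lambda=D^\kappa,\qquad R=D^\zeta,\qquad k=\bigl\lfloor D^2/\sqrt{Cn\log R}\bigr\rfloor=D^{1+\gamma/2-o(1)},\]
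where $\zeta=\zeta(\gamma)>0$ is small. For large $D$, condition (a) follows from \eqref{eq:heavy} and $\kappa>\gamma$. Condition (b) follows from $2\kappa<1+\gamma/2<2-\gamma$, and (c) holds by the choice of $k$. Thus $P_k(G_0)\le D^{-\zeta n/C}$.

Since $k\le D^2$, Theorem~\ref{thm:glue} applies with $r=\lceil5C/\zeta\rceil$, which depends only on $\gamma$ and $K$. Given a large $d$, choose $n$ with $d/2\le rD\le d$. Then $a(d,F)>k$, and $k$ has the required size.
\end{proof}

\subsection{Corollaries for single-graph obstructions}
We use the bound $\ex(n,K_{s,t})\le\frac12(t-1)^{1/s}n^{2-1/s}+\frac{s-1}2n$ of K\H ov\'ari, S\'os and Tur\'an~\cite{KST}. We also use two lower bounds of Alon, R\'onyai and Szab\'o~\cite{ARS}, the first for every fixed integer $s\ge1$:
\[\ex(n,K_{3,2s^2+1})\ge\bigl(\tfrac12-o(1)\bigr)s^{2/3}n^{5/3},\qquad\ex(n,K_{4,7})=\Omega(n^{7/4}).\]

\begin{cor}\label{cor:k3t}
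There are absolute constants $c,C>0$ such that, for all $t\ge3$ and $d\ge d_0(t)$,
\[c\,\frac{t^{1/4}d^{5/4}}{\sqrt{\log d}}\le a(d,K_{3,t})\le C\,\frac{t^{1/4}d^{5/4}}{\sqrt{\log d}}.\]
\end{cor}

\begin{proof}
We have $K_{3,t}\subseteq\ham{K_{2,t}}$. Apply Theorem~\ref{thm:upper} with $\gamma=1/2$ and $c_H=\sqrt t$. For $s=\lfloor\sqrt{(t-1)/2}\rfloor$ we have $t\le8s^2$, so Theorem~\ref{thm:lower} applies with $c_F=t^{1/3}/5$ and $K=5$.
\end{proof}

\begin{cor}\label{cor:k4t}
For $t\ge7$, we have $a(d,K_{4,t})=\Omega((d/\log d)^{4/3})$.
\end{cor}

\begin{proof}
It suffices to treat $K_{4,7}\subseteq\ham{K_{3,7}}$. Lemma~\ref{lem:reg} gives a $K_{4,7}$-free $(n,D,\delta)$-graph with $n=\Theta(D^{4/3})$, and \eqref{eq:heavy} holds for it with $\gamma=2/3$. Let $R=C=C(\delta/4)$. Take $\lambda$ to be a large constant times $D^{2/3}$, so that (a) holds.

Keep each edge independently with a small constant probability $p$. By Chernoff's bound, for large $D$ there is an outcome $G_0$ in which every degree is multiplied by a factor in $[p/2,2p]$, and every codegree $z$ of two distinct vertices becomes at most $2p^2\max(z,\lambda)$. Then $G_0$ is an $(n,D',\delta/4)$-graph with $D'=2pD$. With $\lambda'=2p^2\lambda$, its sum in (a) is at most $4p^4D^4/R^4+nD^2\le(D')^4/R^4$.

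Put $k=\lfloor(D')^2/\sqrt{Cn\log R}\rfloor=\Theta(p^2D^{4/3})$. Since $(\lambda')^2=\Theta(p^4D^{4/3})$, condition (b) holds when $p$ is small enough. Hence $P_k(G_0)\le e^{-\Omega(n)}$, and Theorem~\ref{thm:glue} applies with $r=O(\log D)$.
\end{proof}

We turn to other exponents. A \emph{rooted graph} $J$ has a distinguished non-empty proper subset of vertices, its \emph{roots}. The \emph{density} of a non-empty set $S$ of non-roots is the number of edges meeting $S$, divided by $|S|$. The density $\rho$ of $J$ is that of the set of all non-roots, and $J$ is \emph{balanced} if no $S$ has smaller density. The power $J^\ell$ is the union of $\ell$ copies of $J$ that share the roots and are otherwise disjoint. We need three results.
\begin{enumerate}[label=(T\arabic*)]
\item If $J$ is bipartite and balanced, of density $\rho>1$, then $\ex(n,J^\ell)=\Omega(n^{2-1/\rho})$ for all large $\ell$. This is due to Bukh and Conlon~\cite{BC}; see~\cite{KKL} for this form.
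\item If $H$ is connected and bipartite, $\rho>1$, and $\ex(n,H)=O(n^{2-1/\rho})$, then $\ex(n,\ham H)=O(n^{2-1/(\rho+1)})$. This follows from the reduction theorem of Erd\H os and Simonovits~\cite{ES}.
\item For every rational $\rho>1$, some balanced rooted bipartite graph $J$ of density $\rho$ has $\ex(n,J^\ell)=O(n^{2-1/\rho})$ for every $\ell$. This comes from the recent proof of the rational exponents conjecture, found by GPT-6 Astra~\cite{AB} and presented by Conlon et al.~\cite{CJ}.
\end{enumerate}

\begin{prop}\label{prop:powers}
Let $J$ be a connected balanced rooted bipartite graph of density $\rho\in(1,3)$, with $\ex(n,J^\ell)=O(n^{2-1/\rho})$ for every $\ell$. Then, for every large $\ell$,
\[a(d,\ham{J^\ell})=\Theta\bigl(d^{3/2-1/(2\rho)}/\sqrt{\log d}\bigr).\]
\end{prop}

\begin{proof}
Put $H=J^\ell$ and $\gamma=1-1/\rho\in(0,2/3)$. The graph $H$ is connected, so Theorem~\ref{thm:upper} gives the upper bound.

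As in~\cite{KKL}, make the anchors of $\ham J$ additional roots. This raises the density of every set by $1$, so $\ham J$ is balanced of density $\rho+1$. Moreover, $\ham J^\ell=\ham H$. By (T1) and (T2), $\ham H$ satisfies \eqref{eq:turan} with $\nu=\rho/(\rho+1)=1/(2-\gamma)$.

For large $\ell$, the graph $H$ contains a cycle, since $\rho>1$. If we delete one vertex of $H$ from $\ham H$, an edge of this cycle still joins the two stars centred at the anchors. Deleting an anchor also leaves a connected graph. Thus $\ham H$ is $2$-connected, and Theorem~\ref{thm:lower} applies.
\end{proof}

For example, let $s,k\ge2$. The spider with $s$ legs of length $k$, rooted at its leaves, is balanced of density $sk/(sk-s+1)$. Its powers are the graphs $K_{s,t}^{1/k}$, and $\ex(n,K_{s,t}^{1/k})=O(n^{1+(s-1)/(sk)})$ by Janzer~\cite{Jan}. This gives the fourth row of Table~\ref{tab}.

\begin{cor}
For every rational $\alpha\in(1,4/3)$, there is a graph $F$ with $a(d,F)=\Theta(d^\alpha/\sqrt{\log d})$.
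\end{cor}

\begin{proof}
Take $J$ from (T3) with $\rho=1/(3-2\alpha)$. As $J$ is balanced, each component of the graph induced by the non-roots has density exactly $\rho$. Keep one such component, together with the edges meeting it and their ends. The resulting connected graph $J'$ contains a root. Otherwise it has $v$ vertices and $\rho v$ edges for some $v$, and the standard deletion bound $\ex(n,J')=\Omega(n^{2-(v-2)/(\rho v-1)})$ contradicts (T3). Now apply Proposition~\ref{prop:powers} to $J'$.
\end{proof}

\section{Acyclic obstructions}\label{sec:trees}

As in~\cite{CCP}, we approach trees through degeneracy. Order the vertices of a $t$-degenerate graph so that each $v$ has at most $t$ earlier neighbours. We write $N^+(v)$ for the set of these neighbours.

\begin{thm}\label{thm:greedy}
Every $t$-degenerate graph $G$ of maximum degree at most $\Delta$ satisfies
\[\chi_a(G)\le2t\sqrt\Delta+t^2+t+1.\]
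\end{thm}

\begin{proof}
We colour the vertices in order. Once $u$ is coloured, let $W(u)$ be the set of later neighbours $w$ of $u$ such that $N^+(w)$ contains a vertex earlier than $u$ with the colour of $u$. When colouring $v$, we avoid:
\begin{enumerate}[label=(\arabic*)]
\item the colours on $N^+(v)$ and on the sets $N^+(u)$ with $u\in N^+(v)$;
\item the colours that would make $|W(v)|>\sqrt\Delta$;
\item the colours already used on a set $W(u)$ that contains $v$.
\end{enumerate}
Rule (1) excludes at most $t^2+t$ colours. The sum of $|W(v)|$ over all possible colours of $v$ is at most $t\Delta$, so rule (2) excludes at most $t\sqrt\Delta$. The vertex $v$ lies in at most $t$ sets $W(u)$, each of size at most $\sqrt\Delta$, so rule (3) excludes at most $t\sqrt\Delta$. Hence a colour is always available, and the colouring is proper.

Suppose that a cycle has two colours. By (1), its vertices are alternately local minima and local maxima of the order. The local minima all have the same colour. Let $u$ be the last of them. Both neighbours of $u$ on the cycle lie in $W(u)$, so they have different colours by (3). This is a contradiction.
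\end{proof}

A random colouring gives a nearly optimal dependence on $t$.

\begin{thm}\label{thm:degen}
Let $2\le t\le\Delta$. Every $t$-degenerate graph $G$ of maximum degree at most $\Delta$ satisfies $\chi_a(G)=O(\Phi(t,\Delta)\log\Delta)$.
\end{thm}

\begin{proof}
Call a path $u,x,y$ \emph{cheap} if $x\in N^+(u)$ or $y\in N^+(x)$. At most $2t\Delta$ cheap paths start at each vertex.

\begin{claim}\label{cl:pattern}
Every cycle of length at least $4$ has consecutive vertices $u',w,u,x,y$, possibly with $y=u'$, such that $u,u'\in N^+(w)$ and the path $u,x,y$ is cheap.
\end{claim}

\begin{proof}[Proof of the Claim]
If local maxima and minima alternate, let $w$ be any local maximum. Otherwise, let $w,u,x$ begin a maximal decreasing subpath with at least two edges.
\end{proof}

Put $L=\lceil20\log_2\Delta\rceil$ and $k=\lceil\sqrt{t\Delta}+t(\Delta/L)^{1/3}\rceil$. Say that $y$ is \emph{special for $u$} if $y\in N^+(u)$, or if more than $t\Delta/(kL)$ cheap paths lead from $u$ to $y$. At most $2kL+t\le3kL$ vertices are special for $u$.

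Let $\phi$ be a uniformly random $k$-colouring, and fix a vertex $w$. Let $S(w)$ be the set of vertices of colour $\phi(w)$ that are special for $w$. A \emph{witness} for a vertex $x\ne w$ is a monochromatic triple $(u',u,y)$ such that $u,u'$ are distinct elements of $N^+(w)\setminus\{x\}$, the path $u,x,y$ is cheap, and $y$ is not special for $u$. Let $Y(w)$ be the set of vertices with a witness, and let $Z(w)$ consist of those with colour $\phi(w)$.

\begin{claim}
We have $\PP(|S(w)|+|Z(w)|>2000L)\le33(t+2)2^{-L}$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use Chernoff's bound in the following form. A sum of independent variables in $[0,b]$, with total mean at most $m$, exceeds $2m+bL$ with probability at most $2^{-L}$. Each of the following statements therefore fails with probability at most $2^{-L}$.
\begin{itemize}
\item We have $|S(w)|\le7L$.
\item For a given $u\in N^+(w)$, at most $5t\Delta/k$ cheap paths lead from $u$ to a vertex of colour $\phi(u)$ that is not special for $u$.
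\item At most $4t^2/k+2L$ vertices of $N^+(w)$ share their colour with another vertex of $N^+(w)$. Indeed, their number is at most twice the number that repeat an earlier colour in $N^+(w)$, which is dominated by $\mathrm{Bin}(t,t/k)$.
\end{itemize}
So, except with probability at most $(t+1)2^{-L}$,
\[|Y(w)|\le(4t^2/k+2L)\cdot5t\Delta/k\le30kL.\]

Choose a uniformly random set $X\subseteq V(G)\setminus\{w\}$, independently of $\phi$. Let $Y'$ be the set of vertices of $X$ with a witness disjoint from $X$, and let $Z'=Y'\cap Z(w)$. Given $X$ and the colours outside $X$, the set $Y'\subseteq Y(w)$ is determined, and $|Z'|$ has law $\mathrm{Bin}(|Y'|,1/k)$. Hence $\PP(|Z'|>61L)\le(t+2)2^{-L}$.

On the other hand, given $\phi$, each vertex of $Z(w)$ belongs to $Z'$ with probability at least $1/16$. So $|Z'|\ge|Z(w)|/32$ with conditional probability at least $1/32$. It follows that $\PP(|Z(w)|>32\cdot61L)\le32(t+2)2^{-L}$, which proves the claim.
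\end{proof}

The event in the claim has probability at most $66\Delta^{-19}$, and depends only on the colours within distance $3$ of $w$. A ball of radius $6$ has at most $\Delta^7$ vertices. By the Lov\'asz Local Lemma, some $\phi$ has $|S(w)|+|Z(w)|\le2000L$ for every $w$. The graph that joins each $w$ to $S(w)\cup Z(w)$ is then $4000L$-degenerate. Let $\psi$ be a proper colouring of it with $4000L+1$ colours.

The product colouring $(\phi,\psi)$ uses $O(kL)$ colours. It separates each $u$ from the vertices that are special for $u$, so it is proper on $G$. Suppose that a cycle has two colours, and take $u',w,u,x,y$ from Claim~\ref{cl:pattern}. Then $y$ is not special for $u$, so $x\in Z(w)$. This contradicts $\psi(x)=\psi(w)$.
\end{proof}

The constructions for the lower bound adapt the subdivided cliques of Wood~\cite{Wood} and the random graphs of~\cite{AMR}.

\begin{prop}\label{prop:degenlower}
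For $2\le t\le\Delta$, there is a bipartite graph $G$ with $\chi_a(G)=\Omega(\Phi(t,\Delta))$ whose degrees are at most $\Delta$ on one side and at most $t$ on the other. For $t=2$ we can ensure that $\chi_a(G)\ge\lfloor\sqrt\Delta\rfloor$.
\end{prop}

\begin{proof}
Put $b=\lfloor t/2\rfloor$ and $m=\lfloor\sqrt{\Delta/b}\rfloor$. Take disjoint $b$-sets $A_1,\dots,A_m$. For all $i\le j$, add $mb$ vertices with neighbourhood $A_i\cup A_j$. The degree conditions hold. In an acyclic colouring, either the $mb$ original vertices have distinct colours, or two of them share a colour and their common neighbours have distinct colours. Thus $\chi_a\ge mb=\Omega(\sqrt{t\Delta})$, and $mb=\lfloor\sqrt\Delta\rfloor$ when $t=2$.

It remains to obtain $\chi_a=\Omega(t/p)$, where $p=(2000\log\Delta/\Delta)^{1/3}$. We may assume that $\Delta$ is large. We may also assume that $t\ge6\Delta p^2$, since otherwise $t/p\le\sqrt{6t\Delta}$. Put $k=\lfloor t/(8p)\rfloor$ and $s=\lceil\Delta/t\rceil+1$. Then $s\le3\Delta/t$ and $sp^2\le1/2$.

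Take a random bipartite graph with parts of sizes $2k$ and $2ks$ and edge probability $p$. It has at most $3ks\le\Delta^2$ vertices. The expected degrees on the two sides are at most $3\Delta/4$ and $t/4$. As $t\ge\Delta^{1/3}$, the degree conditions hold with probability $1-o(1)$.

Any $k$-colouring has at least $k/2$ disjoint monochromatic pairs in the first part, and at least $k$ disjoint monochromatic $s$-sets in the second. A pair and an $s$-set span a $4$-cycle with probability at least $\binom s2p^4(1-sp^2)\ge s^2p^4/8$, and these events are independent. Since $ksp\ge\Delta/16$, the colouring is acyclic with probability at most $\exp(-k^2s^2p^4/16)\le\Delta^{-7ks}$. There are at most $k^{3ks}\le\Delta^{6ks}$ colourings, so $\chi_a>k$ with probability $1-o(1)$.
\end{proof}

\begin{cor}\label{cor:trees}
If $T$ is a non-subdivided tree on $t$ vertices and $d\ge2$, then
\[\lfloor\sqrt d\rfloor\le a(d,T)\le2t\sqrt d+t^2.\]
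For $6\le t\le d$, the maximum of $a(d,T)$ over all trees on $t$ vertices is $\Omega(\Phi(t,d))$ and $O(\Phi(t,d)\log d)$.
\end{cor}

\begin{proof}
A $T$-free graph is $(t-2)$-degenerate, so Theorems~\ref{thm:greedy} and~\ref{thm:degen} give the upper bounds. The lower bounds follow from Proposition~\ref{prop:degenlower}. Indeed, a bipartite graph with degrees at most $2$ on one side contains only subdivided trees. One with degrees at most $\lfloor t/2\rfloor-1$ on one side avoids the double star whose centres have degrees $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

By~\cite{CCP}, $a(d,F)$ is within an additive constant of its maximum over the components of $F$, and it exceeds $d/2$ when $F$ contains a cycle. Together with~\cite{CKP}, Corollary~\ref{cor:trees} therefore completes the sublinear regime: for every graph $F$ with an edge, $a(d,F)$ is bounded, is $\Theta(\sqrt d)$, or is $\Omega(d)$.

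Our bounds for $t$-degenerate graphs match when $t$ is fixed, but differ by a factor of up to $\log\Delta$ when $t$ grows.

\begin{question}
Is $\chi_a(G)=O(\Phi(t,\Delta))$ for every $t$-degenerate graph $G$ of maximum degree $\Delta$?
\end{question}

Our lower bounds need dense $F$-free graphs as input. For $4\le t\le6$, they give only $a(d,K_{4,t})=\Omega(d^{5/4}/\sqrt{\log d})$.

\begin{question}
Is $a(d,K_{4,4})=d^{4/3-o(1)}$?
\end{question}

We have not addressed the linear regime, which is the subject of Questions~2 and~4 of~\cite{CCP}.

\end{document}
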